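\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\SC}{\mathcal S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tW}{\widetilde W}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Closed quasiconvex elastodynamics]{Closed quasiconvex elastodynamics:
weak-strong uniqueness without polynomial growth}
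\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak-strong uniqueness for dissipative measure-valued solutions of
elastodynamics under a stress bound that admits stored energies blowing up as
the determinant tends to zero. The only convexity hypothesis is strong closed
quasiconvexity at the deformation gradients attained by the classical solution.
Such measure-valued solutions exist globally, and uniqueness fails as soon as
the classical solution meets a matrix at which the energy is not closed
quasiconvex. The main step shows that strong closed quasiconvexity is inherited
by a Lipschitz truncation of the energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\Omega$ be the flat torus or a bounded Lipschitz domain in
$\R^d$, and put $Q_T=(0,T)\times\Omega$. The motion $y:Q_T\to\R^d$ of a
hyperelastic body with stored energy $W$ is governed by
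\begin{equation}\label{eq:system}
\partial_tu-\dv S(F)=0,\qquad (u,F)=(\partial_ty,\nabla y),\qquad S=DW,
\end{equation}
with periodic or Dirichlet boundary conditions. We ask for which $W$ a classical
solution is the only dissipative measure-valued solution with its initial data.

When the energy is uniformly convex, the relative entropy method of Dafermos
\cite{Daf79} and DiPerna \cite{DiP} gives uniqueness, and it extends to
measure-valued solutions \cite{BDS,DST}. Elastic energies are not convex.
Dafermos \cite{Daf86} treated strongly rank-one convex energies and weak
solutions with small local oscillation. Demoulini, Stuart and Tzavaras
\cite{DST} treated polyconvex energies of polynomial growth. Koumatos and
Spirito \cite{KS} reached quasiconvexity. They proved weak-strong uniqueness on
the torus, for $d=2,3$, when $W\in C^3$ is strongly quasiconvex at every matrix
and, for some $p\ge2$,
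\begin{equation}\label{eq:KS}
c(|F|^p-1)\le W(F)\le C(1+|F|^p),\qquad |D^2W(F)|\le C(1+|F|^{p-1}).
\end{equation}
Their G\aa rding inequality was extended to $\mathcal A$-quasiconvex entropies
in \cite{KV} and to adiabatic thermoelasticity in \cite{GKV}, again under
two-sided polynomial bounds. Recently LeFloch \cite{LF} obtained weak-strong
stability with vacuum and loss of rank for relativistic materials, under a
polyconvexity assumption.

The quasiconvex theory thus excludes the basic physical requirement that
$W(F)\to\infty$ as $\det F\to0^+$. It also leaves open whether quasiconvexity is
needed. We address both points using closed quasiconvexity, the form of Morrey's
condition designed for extended-valued integrands by Pedregal \cite{Pe}; see
also \cite{Kr15,SS}. We assume that $W$ is superlinear and controls either the
Piola stress $S(F)$ or, as in Ball \cite{Ba}, the Kirchhoff stress $S(F)F^T$.
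Our results are the following.
\begin{itemize}
\item Weak-strong uniqueness and stability hold if $W$ is strongly closed
quasiconvex at the matrices attained by the classical solution
(Theorem \ref{thm:main}). This contains the theorem of \cite{KS}.
\item Solutions exist for all data of finite energy. Weak-strong uniqueness
fails if the classical solution attains, before the final time, a matrix at
which $W$ is not closed quasiconvex (Theorem \ref{thm:converse}).
\item Uniqueness holds for quasiconvex energies of growth $p\ge d$ augmented by
a singular volumetric term. For an energy with a nondegenerate well at $SO(d)$
it holds with no convexity hypothesis, provided the classical solution has small
strain (Corollary \ref{cor:examples}).
\end{itemize}
What separates the sufficient condition from the necessary one is strictness,
together with smoothness of $W$ along the classical solution. We do not decide
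whether, for singular $W$, Morrey's condition tested on Lipschitz maps implies
the closed one.

The proofs of the G\aa rding inequality in \cite{KS,KV} use cut-off functions,
which may turn a finite energy into an infinite one when $W$ is singular. We
avoid this by replacing $W$ with $W_k=\min\{W,k(1+|\cdot|)\}$. A compactness
argument, in the spirit of \cite{Kr15}, shows that $W_k$ inherits the
quasiconvexity inequality up to an error that vanishes as $k\to\infty$. That is
not enough for Gr\"onwall's lemma. The new point (Theorem \ref{thm:trunc}) is
that the error can be removed at a finite $k$.

Section \ref{sec:prelim} collects tools and Section \ref{sec:def} defines
solutions. Section \ref{sec:main} states the results and derives uniqueness from
a G\aa rding inequality, which is proved in Section \ref{sec:garding}. Section
\ref{sec:exist} treats existence and necessity.

\section{Notation and preliminaries}\label{sec:prelim}

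\subsection{Notation and function spaces}
We write $\M=\R^{d\times d}$, with the Euclidean norm, and $Q=(0,1)^d$. Let
$X^q=W^{1,q}(\Omega;\R^d)$ on the torus and $X^q=W^{1,q}_0(\Omega;\R^d)$ on a
bounded domain. Deformations lie in $y_b+X^1$, where $y_b$ is fixed. On the
torus $y_b(x)=Mx$ with $M\in\M$; otherwise $y_b$ is a Lipschitz map. The space of
compactly supported Lipschitz maps $\R^d\to\R^d$ is $\Lip_c$.

For a vector or matrix $\zeta$ put $\omega(\zeta)=\sqrt{1+|\zeta|^2}-1$. This
function is convex, and
\[
\tfrac13\min\{|\zeta|,|\zeta|^2\}\le\omega(\zeta)\le\min\{|\zeta|,|\zeta|^2\},
\qquad \omega(\zeta+\zeta')\le2\omega(\zeta)+2\omega(\zeta').
\]

We use the Lipschitz truncation of Acerbi and Fusco \cite{AF} in the following
form. Given $\ph\in\Lip_c$ and $\delta>0$, let $U_\delta$ be the bounded open set
where the maximal function of $|\nabla\ph|$ exceeds $\delta$. Then
$|\nabla\ph|\le\delta$ a.e.\ outside $U_\delta$, and there is $\psi\in\Lip_c$ with
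\begin{equation}\label{eq:AF}
\psi=\ph\text{ outside }U_\delta,\qquad\Lip\psi\le C_d\delta,\qquad
|U_\delta|\le\frac{C_d}\delta\int_{\{|\nabla\ph|>\delta/2\}}|\nabla\ph|.
\end{equation}

\subsection{Quasiconvexity}
A continuous $f:\M\to\R$ is \emph{quasiconvex at $A$} if
$\int_{\R^d}[f(A+\nabla\ph)-f(A)]\ge0$ for all $\ph\in\Lip_c$. It is
\emph{quasiconvex} if this holds for every $A$. For a globally Lipschitz $f$ the
following facts are standard; see \cite[Chapters 5, 6, 8, 9]{Dac} and \cite{Mu}.
\begin{itemize}
\item[(F1)] The function
$f^{qc}(A)=\inf\{\int_Qf(A+\nabla\ph):\ph\in W_0^{1,\infty}(Q)\}$ is either
identically $-\infty$, or Lipschitz and quasiconvex.
\item[(F2)] If $f$ is quasiconvex, then it is convex in each matrix entry, and
$y\mapsto\int_Bf(\nabla y)$ is sequentially weakly lower semicontinuous on
$W^{1,1}(B)$ for every ball $B$.
\item[(F3)] If $f\ge0$ and $y\in y_b+X^1$, there are $y_j\in y_b+X^1$ with
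$y_j\to y$ in $L^1$ and $\int_\Omega f(\nabla y_j)\to\int_\Omega f^{qc}(\nabla y)$.
\end{itemize}

\subsection{Young measures}
A \emph{gradient measure} is a probability measure $\mu$ on $\M$ with finite first
moment such that $\pair\mu f\ge f(\bar\mu)$ for all Lipschitz quasiconvex $f$.
Here $\bar\mu$ is the barycentre. For example, if $b\in W^{1,1}(\R^d;\R^d)$
vanishes outside a nonempty bounded open set $U$, then the normalised
distribution of $A+\nabla b$ on $U$ is a gradient measure with barycentre $A$.

By the theorem of Kinderlehrer and Pedregal \cite{KP} (see also \cite{Kr99}), for
every gradient measure $\mu$ there are $\ph_j\in W_0^{1,\infty}(Q)$ with
\begin{equation}\label{eq:KP}
\int_Qf(\bar\mu+\nabla\ph_j)\to\pair\mu f
\quad\text{for all continuous $f$ of at most linear growth.}
\end{equation}

\begin{definition}
Let $W:\M\to[0,\infty]$ be continuous and $W(A)<\infty$. We call $W$
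\emph{closed quasiconvex at $A$} if, with $c_0=0$,
\begin{equation}\label{eq:cqc}
\pair\mu W\ge W(A)+c_0\pair\mu{\omega(\cdot-A)}
\quad\text{for all gradient measures $\mu$ with $\bar\mu=A$.}
\end{equation}
We call it \emph{strongly closed quasiconvex at $A$} if \eqref{eq:cqc} holds with
some $c_0>0$.
\end{definition}

Under two-sided $p$-growth, closed and ordinary quasiconvexity agree. This
follows from the next lemma, which is essentially contained in \cite{KP,Kr99}.

\begin{lemma}\label{lem:moment}
Let $1\le p<\infty$, and let $\mu$ be a gradient measure with finite $p$-th
moment. If $f$ is quasiconvex at $\bar\mu$ and $|f|\le C(1+|\cdot|^p)$, then
$\pair\mu f\ge f(\bar\mu)$.
\end{lemma}

\begin{proof}
We may assume $\bar\mu=0$ and $f(0)=0$. Apply \eqref{eq:AF} at a level
$\delta\ge1$ to the maps in \eqref{eq:KP}, obtaining $\psi_j$ and sets $U_j$. Then
\[
\limsup_j\delta^p|U_j|\le C\int_{\{|\xi|\ge\delta/2\}}|\xi|^p\,d\mu .
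\]
Put $f_\delta(\xi)=f(\xi)\min\{1,(2-|\xi|/\delta)_+\}$. Outside $U_j$ we have
$f(\nabla\psi_j)=f_\delta(\nabla\ph_j)$ a.e., and on $U_j$ both sides are
$O(\delta^p)$. Hence
$0\le\int f(\nabla\psi_j)\le\int_Qf_\delta(\nabla\ph_j)+C\delta^p|U_j|$.
Let $j\to\infty$ and then $\delta\to\infty$.
\end{proof}

\begin{lemma}\label{lem:slices}
Let $(\nabla y^k)$ be bounded in $L^\infty(0,T;L^1)$ and equiintegrable on $Q_T$,
and let it generate the Young measure $\nu$. If
$\nabla y^k(t)\rightharpoonup\nabla y(t)$ in $L^1(\Omega)$ for a.e.\ $t$, then
a.e.\ $\nu_{t,x}$ is a gradient measure with barycentre $\nabla y(t,x)$.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz and quasiconvex. For an interval $I$ and a ball $B$, (F2) and
Fatou's lemma give
\[
\int_I\int_Bf(\nabla y)\le\lim_k\int_I\int_Bf(\nabla y^k)=\int_I\int_B\pair\nu f .
\]
So $f(\nabla y)\le\pair\nu f$ a.e. Linear $f$ identify the barycentre. One null set
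serves for all $f$, because the $1$-Lipschitz quasiconvex functions vanishing at
$0$ form a separable set for locally uniform convergence.
\end{proof}

\section{Definition of measure-valued solutions}\label{sec:def}

Throughout, the stored energy satisfies the following hypotheses.
\begin{itemize}
\item[(H1)] $W:\M\to[0,\infty]$ is continuous, and $C^1$ on $\OO=\{W<\infty\}$.
\item[(H2)] $W(F)/|F|\to\infty$ as $|F|\to\infty$.
\item[(H3)] For some $L\ge1$, one of the following holds:
\begin{itemize}
\item[(P)] $\OO=\M$ and $|S(F)|\le L(1+W(F))$;
\item[(K)] $\OO=\{\det F>0\}$ and $|S(F)F^T|\le L(1+W(F))$ on $\OO$.
\end{itemize}
\end{itemize}
We write $\eta(\lambda,\xi)=\frac12|\lambda|^2+W(\xi)$.

In case (K) the energy does not control the Piola stress. The balance of momentum
must then be written in the deformed configuration, as is done for equilibria in
\cite{Ba}. To treat both cases together, we call $\Phi(t,x,z)$ a \emph{test field}
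if it has the following form.
\begin{itemize}
\item[(P)] $\Phi=\Phi(t,x)$ is Lipschitz, and $\Phi(t,\cdot)\in X^1$.
\item[(K)] $\Phi=\Phi(t,z)$ is $C^1$ on $[0,T]\times\R^d$, and bounded together with
its first derivatives. On the torus it is $M\mathbb Z^d$-periodic in $z$. On a
bounded domain it vanishes for $z\in y_b(\partial\Omega)$.
\end{itemize}
In both cases $\Phi(t,\cdot,y(\cdot))\in X^1$ whenever $y\in y_b+X^1$. Given a motion
$y$, we set
\[
a_\Phi(\lambda)=\partial_t\Phi+\nabla_z\Phi\,\lambda,\qquad
B_\Phi(\xi)=\nabla_x\Phi+\nabla_z\Phi\,\xi,
\]
with derivatives evaluated at $(t,x,y(t,x))$. Let $\|\nabla\Phi(t)\|_\infty$ be the
essential supremum of $|\nabla_x\Phi|+|\nabla_z\Phi|$ at time $t$. By (H3),
\begin{equation}\label{eq:flux}
|\lambda\cdot\nabla_z\Phi\,\lambda|+|S(\xi):B_\Phi(\xi)|
\le C\|\nabla\Phi(t)\|_\infty\bigl(1+\eta(\lambda,\xi)\bigr).
\end{equation}

\begin{definition}\label{def:mv}
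Let $y_0\in y_b+X^1$ and $u_0\in L^2(\Omega)$ have finite energy
$E_0=\int_\Omega\eta(u_0,\nabla y_0)$. A map $y$ and a Young measure
$\nu=(\nu_{t,x})$ in the variables $(\lambda,\xi)\in\R^d\times\M$ form a
\emph{dissipative measure-valued solution} with data $(y_0,u_0)$ if the following
hold.
\begin{enumerate}
\item \emph{Kinematics.} We have $y-y_b\in L^\infty(0,T;X^1)$ and
$y(t)=y_0+\int_0^tu\,ds$, where $u=\pair\nu\lambda$. Moreover
$\nabla y=\pair\nu\xi$.
\item \emph{Gradient structure.} The $\xi$-marginal of a.e.\ $\nu_{t,x}$ is a gradient
measure.
\item \emph{Energy inequality.} For a.e.\ $t$,
$D(t):=E_0-\int_\Omega\pair{\nu_{t,x}}\eta\,dx\ge0$.
\item \emph{Momentum.} There is $\Lambda\ge0$ such that, for every test field
vanishing at $t=T$,
\begin{equation}\label{eq:mom}
\Bigl|\int_\Omega u_0\cdot\Phi(0,x,y_0)
+\int_{Q_T}\pair\nu{\lambda\cdot a_\Phi-S(\xi):B_\Phi}\Bigr|
\le\Lambda\int_0^T\|\nabla\Phi(t)\|_\infty D(t)\,dt .
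\end{equation}
\end{enumerate}
\end{definition}

By (3), $u\in L^\infty(0,T;L^2)$ and $\nu$ is carried by $\R^d\times\OO$. The
right-hand side of \eqref{eq:mom} allows for concentrations, in the manner of
\cite{FGSW}. Weak solutions obeying the energy inequality correspond to Dirac
masses and $\Lambda=0$.

\begin{remark}\label{rem:KS}
The solutions of \cite{KS} satisfy Definition \ref{def:mv} in case (P), with $M=0$
and $\Lambda=0$. Indeed, put $y=y_0+\int_0^tu$. Their energy inequality gives (3),
and their momentum equation extends to Lipschitz test fields by approximation.
Their generating sequences of gradients are bounded in $L^\infty(0,T;L^p)$, with time
derivatives bounded in $L^\infty(0,T;H^{-1})$. These sequences therefore converge
weakly at each time, and Lemma \ref{lem:slices} gives (2).
\end{remark}

A \emph{classical solution} is a map $\bar y$ with $\bar y(t)\in y_b+X^1$ such that
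$(\bar u,\bar F)=(\partial_t\bar y,\nabla\bar y)$ is Lipschitz on $\overline{Q_T}$, the
range of $\bar F$ has a neighbourhood in $\OO$ on which $W$ is $C^2$, and
\eqref{eq:system} holds a.e. In case (K) we also require
$\bar u=\bar\Phi(t,\bar y)$ for a test field $\bar\Phi$ with Lipschitz first
derivatives. In case (P) we simply put $\bar\Phi=\bar u$. Classical solutions conserve
energy.

The extra requirement in case (K) concerns the regularity of the Eulerian velocity
$\bar u\circ\bar y^{-1}$. On the torus it holds whenever $\bar y\in C^3$, since
$\bar y(t)$ is then a diffeomorphism of $\R^d$. On a bounded domain it holds if
$\bar y$ is $C^3$ near $\overline{Q_T}$ and each $\bar y(t)$ is injective on
$\overline\Omega$.

\section{Main result}\label{sec:main}

Let $\SC$ be the set of $A\in\OO$ such that $W$ is $C^{2,1}$ near $A$ and strongly
closed quasiconvex at $A$. Given a compact $K\subset\SC$, fix $\rho\in(0,1]$ such that
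$W$ is $C^{2,1}$ near the closed $2\rho$-neighbourhood of $K$. For $A\in K$ define
\[
W(\xi|A)=W(\xi)-W(A)-S(A):(\xi-A),\qquad
\dd(\xi,A)=\begin{cases}|\xi-A|^2,&|\xi-A|\le\rho,\\1+W(\xi),&|\xi-A|>\rho.\end{cases}
\]
Taylor's formula and (H2) give
\begin{equation}\label{eq:dd}
|W(\xi|A)|\le C\dd(\xi,A),\qquad\dd(\xi,A)\le W(\xi|A)+C\omega(\xi-A).
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. Let $\bar y$ be a classical solution with
$K=\bar F(\overline{Q_T})\subset\SC$, and let $(y,\nu)$ be a dissipative
measure-valued solution with data $(y_0,u_0)$. Then, for a.e.\ $t\in(0,T)$,
\begin{multline}\label{eq:stab}
\int_\Omega\Bigl(\pair{\nu_{t,x}}{|\lambda-\bar u|^2+\dd(\xi,\bar F)}
+|y-\bar y|^2\Bigr)dx+D(t)\\
\le C\int_\Omega\Bigl(|u_0-\bar u(0)|^2+\dd(\nabla y_0,\bar F(0))
+|y_0-\bar y(0)|^2\Bigr)dx,
\end{multline}
where $C=C(W,\Omega,T,\bar y,\Lambda)$. In particular, if the initial data agree,
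then $y=\bar y$, $\nu=\delta_{(\bar u,\bar F)}$ and $D=0$ almost everywhere.
\end{theorem}

\begin{theorem}\label{thm:converse}
Assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[(a)] For all data of finite energy and every $T>0$ there is a dissipative
measure-valued solution.
\item[(b)] Let $\bar y$ be a classical solution. Suppose that $W$ is not closed
quasiconvex at $\bar F(t_0,x_0)$ for some $(t_0,x_0)\in[0,T)\times\overline\Omega$.
Then there is a dissipative measure-valued solution with the same initial data such
that $\nu_{t,\cdot}\ne\delta_{(\bar u(t),\bar F(t))}$ for a.e.\ $t\in(t_0,T)$.
\end{enumerate}
\end{theorem}

Part (b) concerns the measure $\nu$. It makes no assertion about the mean motion $y$.

\begin{corollary}\label{cor:examples}
Let $W_\circ\ge0$ be $C^3$ on $\M$ and satisfy the first pair of inequalities in
\eqref{eq:KS} with $p\ge2$. Assume that $W_\circ-c_1|\cdot-A|^2$ is quasiconvex at $A$
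for every $A$, with $c_1>0$. The conclusion of Theorem \ref{thm:main} holds in each of
the following cases.
\begin{enumerate}
\item[(a)] $W=W_\circ$, and $\bar y$ is any classical solution.
\item[(b)] $p\ge d$, $W=W_\circ+h(\det F)$ for $\det F>0$, $W=\infty$ otherwise, and
$\bar y$ is any classical solution. Here $h\ge0$ is convex and $C^3$ on $(0,\infty)$,
with $h(0^+)=\infty$ and $|sh'(s)|\le C(1+h(s))$.
\item[(c)] $W$ satisfies {\rm(H1)--(H3)}, is $C^3$ near $SO(d)$, vanishes on $SO(d)$,
and obeys $W\ge c\dist^2(\cdot,SO(d))$ with $c>0$. The classical solution satisfies
$\dist(\bar F,SO(d))\le\eps_0$, where $\eps_0>0$ depends only on $W$.
\end{enumerate}
\end{corollary}

By Remark \ref{rem:KS}, and after adding a constant to $W$, case (a) contains the
main theorem of \cite{KS}. In case (c) nothing is assumed to be small except the strain
of $\bar y$.

\begin{remark}
Both theorems can apply to the same material. Take $d=3$ and the neo-Hookean energy
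\[
W(F)=\tfrac12(|F|^2-3)-\log\det F+(\det F-1)^2 .
\]
It satisfies (K), and $W\ge\frac12\dist^2(\cdot,SO(3))$ because $\log s\le s-1$. So
uniqueness holds at small strain. On the other hand, for $\ell>1$ the map
$(|x|^3+\ell^3-1)^{1/3}x/|x|$ on the unit ball has boundary values $\ell x$, Jacobian
$1$ and energy $O(\ell^2)$, while $W(\ell I)\ge(\ell^3-1)^2$. So $W$ is not closed
quasiconvex at $\ell I$ for large $\ell$, as in \cite{BM}, and uniqueness fails there.
Compare the cavitating solutions of \cite{PS}.
\end{remark}

The following G\aa rding inequality is proved in Section \ref{sec:garding}, as is the
corollary.

\begin{proposition}\label{prop:garding}
Let $K\subset\SC$ be compact. Let $H:\overline\Omega\to K$ be continuous and
$\ph\in X^1$. Let $(\mu_x)_{x\in\Omega}$ be a measurable family of gradient measures
with $\bar\mu_x=H(x)+\nabla\ph(x)$ and $\int_\Omega\pair{\mu_x}W<\infty$. Then
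\[
\int_\Omega\pair{\mu_x}{\dd(\xi,H(x))}\,dx
\le C_0\int_\Omega\pair{\mu_x}{W(\xi|H(x))}\,dx+C_1\int_\Omega\omega(\ph)\,dx .
\]
The constants depend only on $W$, $K$, $\rho$, $d$ and a modulus of continuity of $H$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N(t)$ denote the left-hand side of \eqref{eq:stab} and $N_0$ the integral on the
right. We may assume $N_0<\infty$. Then $w=y-\bar y$ lies in
$L^\infty(0,T;X^1)\cap W^{1,\infty}(0,T;L^2)$, and $N$ is essentially bounded. Put
\[
U(t,x)=\bar\Phi(t,x,y(t,x)),\qquad a=a_{\bar\Phi},\qquad B=B_{\bar\Phi}.
\]
The chain rule gives $\partial_tU=\pair\nu a$ and $\nabla U=\pair\nu B$. In case (P)
these quantities are just $U=\bar u$, $a=\partial_t\bar u$ and $B=\nabla\bar u$. In case
(K) we differentiate $\bar u=\bar\Phi(t,\bar y)$ and use that $D\bar\Phi$ is bounded and
Lipschitz. In both cases,
\begin{equation}\label{eq:aB}
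\begin{gathered}
|U-\bar u|\le C|w|,\qquad|a(\lambda)-\partial_t\bar u|\le C(|w|+|\lambda-\bar u|),\\
|B(\xi)-\nabla\bar u|\le C(|w|+|\xi-\bar F|).
\end{gathered}
\end{equation}
Define the relative energy
\begin{align*}
\mathcal H(t)&=\int_\Omega\pair\nu{\tfrac12|\lambda-U|^2+W(\xi|\bar F)}+D(t)\\
&=E_0-\int_\Omega u\cdot U+\frac12\int_\Omega|U|^2
-\int_\Omega\bigl(W(\bar F)+S(\bar F):\nabla w\bigr).
\end{align*}
Let $\mathcal H_0$ be the last expression evaluated on the initial data. By
\eqref{eq:dd} and \eqref{eq:aB}, $\mathcal H_0\le CN_0$.

Test \eqref{eq:mom} with $\theta\bar\Phi$, where the smooth function $\theta$ of time
approaches the indicator of $[0,t]$. For a.e.\ $t$ we obtain
\begin{equation}\label{eq:r1}
\Bigl[\int_\Omega u\cdot U\Bigr]_0^t
\ge\int_0^t\!\!\int_\Omega\pair\nu{\lambda\cdot a-S(\xi):B}-C\Lambda\int_0^tD .
\end{equation}
Next, we have the three identities
\begin{align}
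\Bigl[\frac12\int_\Omega|U|^2\Bigr]_0^t&=\int_0^t\!\!\int_\Omega\pair\nu{U\cdot a},
\label{eq:r2}\\
\Bigl[\int_\Omega W(\bar F)+S(\bar F):\nabla w\Bigr]_0^t
&=\int_0^t\!\!\int_\Omega\bigl(D^2W(\bar F)[\nabla\bar u,\nabla w]
-\partial_t\bar u\cdot u\bigr),\label{eq:r3}\\
\int_\Omega\partial_t\bar u\cdot U&=-\int_\Omega\pair\nu{S(\bar F):B}.\label{eq:r4}
\end{align}
The first is the chain rule. The last follows from
$\partial_t\bar u=\dv S(\bar F)$ and $U(t)\in X^1$. For \eqref{eq:r3}, put
$J(t)=\int S(\bar F):\nabla w$. Then
\[
J(t)-J(s)=\int_\Omega\bigl(S(\bar F(t))-S(\bar F(s))\bigr):\nabla w(t)
-\int_\Omega\dv S(\bar F(s))\cdot(w(t)-w(s)).
\]
So $J$ is Lipschitz outside a null set of positive times. Mollifying $w$ in time gives
$J'=\int\partial_tS(\bar F):\nabla w-\int\partial_t\bar u\cdot(u-\bar u)$. Adding
$\frac d{dt}\int W(\bar F)=-\int\partial_t\bar u\cdot\bar u$ proves \eqref{eq:r3}.

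Combining \eqref{eq:r1}--\eqref{eq:r4}, we find
\[
\mathcal H(t)\le\mathcal H_0+C\Lambda\int_0^tD
+\int_0^t\!\!\int_\Omega\pair\nu{R_1+R_2},
\]
where
\begin{align*}
R_1&=-(\lambda-U)\cdot(a-\partial_t\bar u),\\
R_2&=(S(\xi)-S(\bar F)):B-D^2W(\bar F)[\nabla\bar u,\xi-\bar F].
\end{align*}
By \eqref{eq:aB}, $|R_1|\le C(|\lambda-\bar u|^2+|w|^2)$. For $|\xi-\bar F|\le\rho$ write
\[
R_2=(S(\xi)-S(\bar F)):(B-\nabla\bar u)
+\bigl(S(\xi)-S(\bar F)-DS(\bar F)(\xi-\bar F)\bigr):\nabla\bar u .
\]
This is bounded by $C(|\xi-\bar F|^2+|w|^2)$. For $|\xi-\bar F|>\rho$, (H2) and (H3) give
$|R_2|\le C(1+W(\xi))$. Thus $\mathcal H(t)\le CN_0+C\int_0^tN$.

Since $\partial_tw=\pair\nu{\lambda-\bar u}$, we also have
$\|w(t)\|_2^2\le N_0+\int_0^tN$. Proposition \ref{prop:garding}, applied with
$H=\bar F(t)$ and $\ph=w(t)$, and \eqref{eq:aB} give
\[
N(t)\le C\mathcal H(t)+C'\|w(t)\|_2^2\le C''N_0+C''\int_0^tN .
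\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\section{A G\aa rding inequality for closed quasiconvex functions}\label{sec:garding}

For $k\in\mathbb N$ and $A\in\OO$ put
\[
W_k(F)=\min\{W(F),k(1+|F|)\},\qquad h_A^k(\zeta)=W_k(A+\zeta)-W(A)-S(A):\zeta .
\]

\begin{theorem}\label{thm:trunc}
Assume {\rm(H1)--(H3)}. The set $\SC$ is open. For every compact $K\subset\SC$ there is
$c>0$ such that, for all sufficiently large $k$,
\begin{equation}\label{eq:trunc}
\int_{\R^d}h^k_A(\nabla\ph)\ge c\int_{\R^d}\omega(\nabla\ph)
\qquad\text{for all $A\in K$ and $\ph\in\Lip_c$.}
\end{equation}
\end{theorem}

We first record some properties of $W_k$. For $0<s\le\frac12$, call $F'$ an
\emph{$s$-perturbation} of $F$ if there is $Z\in\M$ with $|Z|\le s$ such that $F'=F+Z$ in
case (P), or $F'=(I+Z)F$ in case (K). In either case $|F'-F|\le s(1+|F|)$.

\begin{lemma}\label{lem:Wk}
\begin{enumerate}
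\item[(a)] Each $W_k$ is Lipschitz, and $W_k\uparrow W$. On any compact subset of $\OO$,
$W_k=W$ for large $k$.
\item[(b)] There is a function $m(R)\to\infty$ such that $W_k(F)\ge m(R)|F|$ whenever
$|F|\ge R$ and $k\ge R$.
\item[(c)] If $F'$ is an $s$-perturbation of $F$, then
$W_k(F')\le W_k(F)+Cs(1+W_k(F))$, with $C=C(L)$. The same holds for $W$.
\item[(d)] Suppose that $W$ is $C^2$, and $W_k=W$, near a compact set $K\subset\OO$. Then
there are $C$ and a modulus of continuity $\gamma$ such that $|h_A^k|\le C\omega$ and
$|h_A^k-h_{A'}^k|\le\gamma(|A-A'|)\,\omega$ for $A,A'\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1) and (H2), $\{W\le k(1+|\cdot|)\}$ is a compact subset of $\OO$. This gives (a).
For (b), take $m(R)=\min\{R,\inf_{|F|\ge R}W(F)/|F|\}$.

For (c), let $F\in\OO$. In case (K) put $G=(I+\tau Z)F$ for $\tau\in[0,1]$. Then
\[
\Bigl|\frac d{d\tau}W(G)\Bigr|=\bigl|S(G)G^T:Z(I+\tau Z)^{-1}\bigr|\le2Ls(1+W(G)).
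\]
In case (P) the same bound holds along $F+\tau Z$. So $1+W(F')\le e^{2Ls}(1+W(F))$, which
is trivial for $F\notin\OO$. Also $1+|F'|\le(1+s)(1+|F|)$. Taking the minimum proves (c).

For (d), use Taylor's formula and the uniform continuity of $D^2W$ when $|\zeta|$ is below
a small threshold. Above it, use that $W_k$ is Lipschitz and $S$ is uniformly continuous on
$K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Fix $A\in\SC$ and $c_0>0$ as in \eqref{eq:cqc}. Choose $\rho\in(0,1]$ such that $W$ is $C^2$
near $\overline{B_{2\rho}(A)}$, and consider only $k$ for which $W_k=W$ on that ball. Write
$h_k=h^k_A$. In Steps 1--3, constants are independent of $k$.

\smallskip\noindent\underline{Step 1}: \emph{For each $\eps>0$ and all sufficiently large
$k$,}
\begin{equation}\label{eq:approx}
\pair\mu{h_k}\ge c_0\pair\mu\omega-\eps
\quad\text{for all gradient measures $\mu$ with $\bar\mu=0$.}
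\end{equation}
Otherwise there are such measures $\mu_k$, for infinitely many $k$, with
\[
\pair{\mu_k}{W_k(A+\cdot)}<W(A)+c_0\pair{\mu_k}\omega-\eps .
\]
By Lemma \ref{lem:Wk}(b), $c_0\omega\le\frac12W_k(A+\cdot)+C$ for large $k$. So the
left-hand side is bounded. By the same lemma, the first moments of $\mu_k$ are uniformly
integrable. A subsequence therefore converges, against all continuous functions of linear
growth, to a gradient measure $\mu$ with $\bar\mu=0$. Since $W_j\le W_k$ for $j\le k$,
\[
\pair\mu{W_j(A+\cdot)}\le W(A)+c_0\pair\mu\omega-\eps\qquad\text{for every }j .
\]
Letting $j\to\infty$ contradicts \eqref{eq:cqc}.

\smallskip\noindent\underline{Step 2}: \emph{Pointwise estimates.}
Choose $C_*\ge1$ such that $e_k=h_k+C_*\omega$ satisfies
\[
e_k\ge\omega\ \text{ on }\M,\qquad
e_k(\zeta)\ge1+|\zeta|+W_k(A+\zeta)\ \text{ for }|\zeta|>\rho .
\]
Put $\sigma=\min\{1,c_0/(16C_*)\}$. We claim that there is $s_0>0$ with the following
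property. If $A+\zeta'$ is an $s$-perturbation of $A+\zeta$ and $s\le s_0$, then
\begin{equation}\label{eq:pointwise}
h_k(\zeta')\le h_k(\zeta)+\sigma e_k(\zeta)+Cs^2,\qquad
\omega(\zeta)\le4\omega(\zeta')+Cs^2 .
\end{equation}
Note that $|\zeta'-\zeta|\le Cs(1+|\zeta|)$. If $|\zeta|\le\rho$, then $|\zeta'|\le2\rho$ for
small $s_0$, and
\[
h_k(\zeta')-h_k(\zeta)\le Cs(|\zeta|+s)\le\sigma\omega(\zeta)+Cs^2 .
\]
If $|\zeta|>\rho$, Lemma \ref{lem:Wk}(c) gives
$h_k(\zeta')-h_k(\zeta)\le Cs\,e_k(\zeta)\le\sigma e_k(\zeta)$ for small $s_0$. Finally, by
convexity of $\omega$,
\[
\omega(\zeta)\le2\omega(\zeta')+2\omega(\zeta-\zeta')
\le2\omega(\zeta')+Cs^2+Cs\,\omega(\zeta),
\]
and the last term is absorbed. This proves \eqref{eq:pointwise}.

\smallskip\noindent\underline{Step 3}: \emph{Removal of the error.}
Let $\ph\in\Lip_c$ and $I_\ph=\int\omega(\nabla\ph)$. We shall apply \eqref{eq:approx} only on
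a set whose measure is controlled by $I_\ph$. Fix a small $\delta_0\in(0,1]$, independent of
$\ph$ and $k$, and let $n\in\mathbb N$ be chosen below. We select a good level among
$\delta_j=2^{-j}\delta_0$, $1\le j\le n$, as in \cite{DMS}. By \eqref{eq:AF},
\[
\sum_{j=1}^n\delta_j^2|U_{\delta_j}|
\le C\int|\nabla\ph|\sum_{j:\,\delta_j<2|\nabla\ph|}\delta_j
\le C\int|\nabla\ph|\min\{4|\nabla\ph|,1\}\le CI_\ph .
\]
So there is $\delta\in[2^{-n}\delta_0,\delta_0]$ such that $U=U_\delta$ satisfies
\begin{equation}\label{eq:level}
\delta^2|U|\le CI_\ph/n .
\end{equation}
Let $\psi$ be the truncation of $\ph$ at this level. For small $\delta_0$ we have
$|\nabla\psi|\le\rho$, so $W_k(A+\nabla\psi)=W(A+\nabla\psi)$. Then \eqref{eq:cqc} gives
$\int h_k(\nabla\psi)\ge c_0\int\omega(\nabla\psi)$. Since $\nabla\psi=\nabla\ph$ a.e.\ outside
$U$ and $|h_k(\nabla\psi)|\le C\delta^2$,
\begin{equation}\label{eq:good}
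\int_{\R^d\setminus U}h_k(\nabla\ph)
\ge c_0\int_{\R^d\setminus U}\omega(\nabla\ph)-C\delta^2|U| .
\end{equation}

We next construct a Lipschitz map $b$, vanishing outside $U$, such that $A+\nabla b$ is
a.e.\ a $C\delta$-perturbation of $A+\nabla\ph$. In case (P) take $b=\ph-\psi$. In case (K) put
\[
Y(x)=Ax+\ph(x),\qquad\Psi(x)=Ax+\psi(x),\qquad b=\ph-\psi\circ\Psi^{-1}\circ Y .
\]
Since $A$ is invertible, for small $\delta_0$ the map $\Psi$ is a bi-Lipschitz bijection of
$\R^d$ and $\Lip(\psi\circ\Psi^{-1})\le C\delta$. Outside $U$ we have $Y=\Psi$, hence $b=0$.
At a point where $Y$ and $b$ are differentiable,
\[
|\nabla(\psi\circ\Psi^{-1}\circ Y)v|\le C\delta|\nabla Y\,v|\qquad\text{for all }v\in\R^d .
\]
Hence $\nabla(\psi\circ\Psi^{-1}\circ Y)=-Z\nabla Y$ for some matrix $Z$ with $|Z|\le C\delta$.
That is, $A+\nabla b=(I+Z)(A+\nabla\ph)$, as required. We take $\delta_0$ so small that
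$C\delta_0\le s_0$.

Let $k$ be so large that \eqref{eq:approx} holds with $\eps=(2^{-n}\delta_0)^2\le\delta^2$.
Applied to the distribution of $\nabla b$ on $U$, it gives
\[
\int_Uh_k(\nabla b)\ge c_0\int_U\omega(\nabla b)-\delta^2|U| .
\]
This is also true if $U$ is empty. By \eqref{eq:pointwise} and $e_k\ge0$,
\[
\int_Uh_k(\nabla\ph)\ge\frac{c_0}4\int_U\omega(\nabla\ph)
-\sigma\int_{\R^d}e_k(\nabla\ph)-C\delta^2|U| .
\]
Add \eqref{eq:good} and use \eqref{eq:level}:
\[
(1+\sigma)\int_{\R^d}h_k(\nabla\ph)\ge\Bigl(\frac{c_0}4-\sigma C_*-\frac Cn\Bigr)I_\ph .
\]
Here $C$ is independent of $n$, $k$ and $\ph$. Choose $n$ with $C/n\le c_0/16$, and then $k$
as above. We obtain \eqref{eq:trunc} at $A$ with $c=c_0/16$.

\smallskip\noindent\underline{Step 4}: \emph{Openness and uniformity.}
Fix this $k$. By Lemma \ref{lem:Wk}(d), \eqref{eq:trunc} holds with $c=c_0/32$ for all $A'$
near $A$. Apply Lemma \ref{lem:moment} with $p=1$ to $h^k_{A'}-c\omega$. Since $W\ge W_k$, we get
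\eqref{eq:cqc} at $A'$ with constant $c$. So $\SC$ is open. A compact $K\subset\SC$ is covered by
finitely many such neighbourhoods, and $h^k_{A'}$ increases with $k$. The theorem follows.
\end{proof}

Once $W$ has been replaced by $W_k$, we can localise to small cubes as in \cite{Zh,KS}.
Averaging over the position of the cube makes the argument direct.

\begin{proof}[Proof of Proposition \ref{prop:garding}]
Fix $k$ such that $W_k=W$ near $K$ and \eqref{eq:trunc} holds, and denote its constant by $2c$.
For $A\in K$ let $f_A=(h_A^k-2c\omega)^{qc}$. By \eqref{eq:trunc} and (F1), $f_A(0)=0$ and $f_A$ is
Lipschitz and quasiconvex. By Lemma \ref{lem:Wk}(d), $f_A\le C\omega$. By separate convexity,
$f_A(0)$ is at most the mean of $f_A$ over the $2^{d^2}$ matrices obtained from a given $\zeta$ by
changing signs of entries. Hence
\begin{equation}\label{eq:fA}
|f_A|\le C\omega\qquad\text{uniformly in }A\in K .
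\end{equation}
Put
\[
g(x)=\pair{\mu_x}{W(\xi|H(x))},\qquad v(x)=\pair{\mu_x}{\omega(\xi-H(x))}.
\]
By Jensen's inequality, $\omega(\nabla\ph)\le v$. On a bounded domain, extend $g$, $v$ and $\ph$ by
zero.

By Lemma \ref{lem:Wk}(d) there is $r\in(0,1)$ such that $|h^k_{H(x)}-h^k_{H(x')}|\le c\omega$
whenever $x,x'\in\Omega$ lie in a cube of side $r$. Let $Q_r(a)$ be such a cube, with centre $a$.
Put $A=H(x')$ for some $x'\in Q_r(a)\cap\Omega$. For a.e.\ $x\in Q_r(a)\cap\Omega$,
\[
g(x)\ge\pair{\mu_x}{(h_A^k-c\omega)(\xi-H(x))}
\ge\pair{\mu_x}{f_A(\xi-H(x))}+cv(x)\ge f_A(\nabla\ph(x))+cv(x).
\]
The last step uses that $\mu_x$ is a gradient measure. The resulting inequality is trivial outside
$\Omega$.

For $\tau\in(0,1)$ take $\chi\in C_c^\infty(Q_r(a);[0,1])$ with $\chi=1$ on $Q_{(1-\tau)r}(a)$ and
$|\nabla\chi|\le C/(\tau r)$. By quasiconvexity and density, $\int f_A(\nabla(\chi\ph))\ge0$.
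Comparing $\nabla\ph$ with $\nabla(\chi\ph)$ by means of \eqref{eq:fA}, we get
\[
\int_{Q_r(a)}g\ge c\int_{Q_r(a)}v-C\int_{Q_r(a)\setminus Q_{(1-\tau)r}(a)}v
-C_{\tau,r}\int_{Q_r(a)}\omega(\ph),
\]
where $C$ is independent of $\tau$. Integrate in $a$, over the torus or over $\R^d$, and divide by
$r^d$:
\[
\int_\Omega g\ge(c-Cd\tau)\int_\Omega v-C_{\tau,r}\int_\Omega\omega(\ph).
\]
Choose $\tau$ with $Cd\tau\le c/2$. The second inequality in \eqref{eq:dd} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
A separately convex function of $p$-growth satisfies $|DW_\circ|\le C(1+|F|^{p-1})$. So (P) holds
in case (a) and (K) holds in case (b). In checking \eqref{eq:cqc} we may assume
$\pair\mu W<\infty$, so that $\mu$ has a finite $p$-th moment. Lemma \ref{lem:moment}, applied to
$W_\circ-c_1|\cdot-A|^2$, gives \eqref{eq:cqc} for $W_\circ$. This proves (a). If $p\ge d$, the lemma
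applied to $\pm\det$ gives $\pair\mu\det=\det A$. Then $\pair\mu{h\circ\det}\ge h(\det A)$ by
Jensen's inequality, which proves (b).

For (c) we use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. For each
$v\in W^{1,2}(Q;\R^d)$ there is $R'\in SO(d)$ with
$\|\nabla v-R'\|_2\le C_d\|\dist(\nabla v,SO(d))\|_2$. Take $v=Rx+\ph$ with $R\in SO(d)$ and
$\ph\in W_0^{1,\infty}(Q)$. Since $\nabla\ph$ has zero mean, $\|\nabla\ph\|_2\le\|\nabla v-R'\|_2$. So
$\dist^2(\cdot,SO(d))-C_d^{-2}|\cdot-R|^2$ is quasiconvex at $R$. Lemma \ref{lem:moment} with $p=2$
gives $SO(d)\subset\SC$. By Theorem \ref{thm:trunc}, $\SC$ contains a neighbourhood of $SO(d)$.
\end{proof}

\section{Existence, and necessity of closed quasiconvexity}\label{sec:exist}

Let $W^*=\sup_kW_k^{qc}$, so that $W^*\le W$. Theorem \ref{thm:converse}(a) is contained in the
following statement.

\begin{proposition}\label{prop:exist}
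For data $(y_0,u_0)$ of finite energy there is a dissipative measure-valued solution such that, for
a.e.\ $t$,
\[
\int_\Omega\pair{\nu_{t,x}}\eta\,dx\le E^*:=\int_\Omega\bigl(\tfrac12|u_0|^2+W^*(\nabla y_0)\bigr).
\]
\end{proposition}

\begin{proof}
\underline{Step 1}: \emph{Approximation.}
By (F3) and the density of $X^2$ in $X^1$, there are $y_0^k\in y_b+X^2$ with
\[
\|y_0^k-y_0\|_1\le\frac1k,\qquad
\int_\Omega W_k(\nabla y_0^k)\le\int_\Omega W^*(\nabla y_0)+\frac1k .
\]
Choose $\alpha_k>0$ with $\alpha_k(1+\Lip W_k+\|\nabla y_0^k\|_2^2)\le1/k$. Let $\varrho_\alpha$ be a
standard mollifier supported in the ball of radius $\alpha$, and put
\[
\tW_k=W_k*\varrho_{\alpha_k}+\alpha_k|\cdot|^2,\qquad\eta_k(\lambda,\xi)=\tfrac12|\lambda|^2+\tW_k(\xi).
\]
Then $D\tW_k$ is globally Lipschitz, $\tW_k\to W$ in $C^1_{\rm loc}(\OO)$, and
$\tW_k\ge\max\{W_k-1/k,\alpha_k|\cdot|^2\}$.

The inequality in (H3) holds a.e.\ on $\M$ for $W_k$, since it holds for $W$ and for $k(1+|\cdot|)$.
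It holds for $\tW_k$ with a constant independent of $k$. Indeed, mollification adds at most
$\alpha_k\Lip W_k\le1$ in case (K), and $\alpha_k|\cdot|^2$ satisfies both inequalities. Hence
\eqref{eq:flux} holds uniformly for $D\tW_k$ and $\eta_k$.

With $\eps_k=\alpha_k^2$, consider the problem
\[
\partial_tu^k-\eps_k\Delta u^k=\dv D\tW_k(\nabla y^k),\qquad
y^k(t)=y_0^k+\int_0^tu^k\,ds,\qquad u^k(0)=u_0 .
\]
Given $u^k\in L^2(0,\tau;X^2)$ on the right-hand side, solve the heat equation. This defines a
contraction of $L^2(0,\tau;X^2)$ for some $\tau>0$ independent of the data. So there is a solution
$u^k\in L^2(0,T;X^2)\cap H^1(0,T;(X^2)^*)$. Testing with $u^k$ gives
\begin{equation}\label{eq:energy}
\int_\Omega\eta_k(u^k,\nabla y^k)(t)+\eps_k\int_0^t\!\!\int_\Omega|\nabla u^k|^2\le E^*+C/k .
\end{equation}

\smallskip\noindent\underline{Step 2}: \emph{Compactness.}
By \eqref{eq:energy} and Lemma \ref{lem:Wk}(b), $(u^k)$ is bounded in $L^\infty(0,T;L^2)$ and the family
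$\{\nabla y^k(t)\}_{k,t}$ is equiintegrable. Along a subsequence, $y^k\to y$ in $C([0,T];L^1)$,
$y^k(t)\rightharpoonup y(t)$ in $W^{1,1}$ for each $t$, and $(u^k,\nabla y^k)$ generates a Young measure
$\nu$. Condition (1) of Definition \ref{def:mv} follows, and (2) follows from Lemma \ref{lem:slices}.

Since $\tW_k\ge W_j-1/k$ for $k\ge j$, \eqref{eq:energy} gives
$\int_\Omega\pair\nu{\frac12|\lambda|^2+W_j}\le E^*$ for a.e.\ $t$. Letting $j\to\infty$ gives the stated
energy bound, and hence (3).

\smallskip\noindent\underline{Step 3}: \emph{Momentum.}
Let $\Phi$ be a test field vanishing at $t=T$. The map $U^k=\Phi(t,x,y^k)$ lies in
$L^2(0,T;X^2)\cap H^1(0,T;L^2)$, so it is an admissible test function. We obtain
\[
\int_\Omega u_0\cdot U^k(0)+\int_{Q_T}\bigl(u^k\cdot\partial_t\Phi+q_k\bigr)
=\eps_k\int_{Q_T}\nabla u^k:\nabla U^k,
\]
where the derivatives of $\Phi$ are evaluated at $(t,x,y^k)$ and
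\[
q_k=u^k\cdot\nabla_z\Phi\,u^k-D\tW_k(\nabla y^k):(\nabla_x\Phi+\nabla_z\Phi\nabla y^k).
\]
By \eqref{eq:energy}, the right-hand side is $O(\eps_k^{1/2}\alpha_k^{-1/2})$, which tends to $0$. The
initial term and the term $u^k\cdot\partial_t\Phi$ converge to their counterparts in \eqref{eq:mom}.

Let $q=\lambda\cdot\nabla_z\Phi\,\lambda-S(\xi):B_\Phi(\xi)$. Take $\chi\in C_c(\R^d\times\OO;[0,1])$ and
put $\chi_k=\chi(u^k,\nabla y^k)$. Then $\int_{Q_T}\chi_kq_k\to\int_{Q_T}\pair\nu{\chi q}$. By
\eqref{eq:flux} and \eqref{eq:energy},
\[
\limsup_k\int_{Q_T}(1-\chi_k)|q_k|
\le C\int_0^T\|\nabla\Phi(t)\|_\infty
\Bigl(\int_\Omega\pair\nu{1-\chi}+E^*-\int_\Omega\pair\nu{\chi\eta}\Bigr)dt .
\]
Let $\chi\uparrow1$ on $\R^d\times\OO$, which carries $\nu$. The bracket decreases to
$E^*-\int_\Omega\pair\nu\eta\le D(t)$. This proves \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(b)]
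Let $A=\bar F(t_0,x_0)$, and let $\mu$ be a gradient measure with $\bar\mu=A$ and $\pair\mu W<W(A)$. For
$A'$ near $A$, let $\mu'$ be the image of $\mu$ under $\xi\mapsto\xi+A'-A$ in case (P), and under
$\xi\mapsto A'A^{-1}\xi$ in case (K). Composition with either map preserves Lipschitz quasiconvex
functions. So $\mu'$ is a gradient measure with barycentre $A'$. Hence
$W_k^{qc}(A')\le\pair{\mu'}{W_k^{qc}}\le\pair{\mu'}W$ for all $k$. By Lemma \ref{lem:Wk}(c),
\[
W^*(A')\le\pair\mu W+C|A'-A|\bigl(1+\pair\mu W\bigr).
\]
Thus $W^*<W$ near $A$. The data $(\bar y(t_0),\bar u(t_0))$ therefore satisfy $E^*<E_0$, where $E_0$ is
the conserved energy of $\bar y$.

Use the classical solution on $[0,t_0]$, and on $[t_0,T]$ the solution of Proposition \ref{prop:exist}
with these data. The classical piece satisfies the momentum balance exactly and has $D=0$, and the terms
at $t_0$ cancel. So the concatenation satisfies Definition \ref{def:mv}. For a.e.\ $t>t_0$ its energy is
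at most $E^*<E_0$. Hence $\nu_{t,\cdot}$ differs from $\delta_{(\bar u(t),\bar F(t))}$.
\end{proof}

\end{document}
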